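\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
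\newcommand{\OOO}{{\mathcal O}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\mm}{{\mathfrak m}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title{A sharp lower bound for $\alpha$-invariants of plt blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
A klt singularity is weakly exceptional if it has only one plt blow-up.
Let $S$ be the exceptional divisor of a plt blow-up of the singular point,
and let $\alpha(S)$ be the $\alpha$-invariant of the log Fano pair
$(S,\Diff_S(0))$. Prokhorov's criterion \cite[Theorem 4.3]{Pr} says that
a second plt blow-up exists exactly when $\alpha(S)<1$. It holds in all
dimensions by \cite{Ku} and \cite{BCHM}. Cheltsov, Park and Shramov
\cite{CPS} made one half of the criterion quantitative: two different plt
blow-ups satisfy $\alpha(S)+\alpha(S')<1$.

We prove a sharp quantitative form of the other half, the existence
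statement. For an $n$-dimensional klt singularity, let $\alpha_k$ be the
supremum of the $\alpha$-invariants, truncated at $1$, of its Koll\'ar
valuations of rational rank at least $k$ (Definition~\ref{def-alpha}).
Koll\'ar valuations of rank one are the plt blow-ups. Those of rank $k$
are limits of plt blow-ups whose exceptional divisors carry a
$(k-1)$-dimensional torus action. Our main result (Theorem~\ref{main}) is
$$
\alpha_1+\alpha_2+\dots+\alpha_n\ge 1 .
$$
We allow a boundary and do not assume $\QQ$-factoriality. The inequality
is optimal: every non-increasing sequence of non-negative rational numbers
with sum $1$ is the sequence $(\alpha_1,\dots,\alpha_n)$ of some klt pair
(Example~\ref{ex-sharp}).

Let $r\le n$ be the largest rank of a Koll\'ar valuation. The case $r=1$
is the existence half of Prokhorov's criterion. If $\alpha(S)<1$, then
$r\ge2$ and
$$
\min\Big\{\frac1r,\ \frac{1-\alpha(S)}{r-1}\Big\}\ \le\
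\sup_{S'\ne S}\alpha(S')\ \le\ 1-\alpha(S),
$$
where the upper bound is that of \cite{CPS} (Corollary~\ref{criterion}).
The two bounds coincide when $r=2$ and $\alpha(S)\ge1/2$. We also get
$\sup_S\alpha(S)\ge 1/r$ for every klt singularity. The bound suggested by
K-stability, through \cite{XZ2} and the estimate of \cite{FO}, is $1/n$.
Finally, the threshold $1$ in the criterion cannot be lowered, even for
three-dimensional Gorenstein canonical singularities
(Example~\ref{ex-gap}).

The proof is a fixed point argument. We measure $\alpha$-invariants by
complements, as in \cite[\S 4]{LXZ}, and put valuations in bounded
families, as in \cite{Xu2}. The idea of following the minimizer of the
normalized volume while the boundary moves is due to Liu and Xu
\cite{LiuX}. The space of valuations that arises has an algebraic family of
cells, so Brouwer's theorem does not apply to it. We use instead a Hopf
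trace formula in which traces are integrals with respect to the Euler
characteristic (Proposition~\ref{fixed}).

\section{Preliminary results}
We work over $\CC$. Fix a klt singularity $P\in(X,\Delta)$ of dimension
$n\ge2$, where $X$ is affine and $\Delta$ is an effective $\QQ$-divisor.
Write $(\OOO,\mm)$ for the local ring at $P$ and $A=A_{X,\Delta}$ for the
log discrepancy. All conditions on $X$ are understood near $P$. Unless
stated otherwise, a \textit{divisor} on $X$ is an effective $\QQ$-Cartier
$\QQ$-divisor, so it has the form $\frac1m\dv f$ with $0\ne f\in\CC[X]$.
Valuations are real and centered at $P$, and \textit{rank} means rational
rank. A valuation $v$ is \textit{normalized} if $A(v)=1$.

A \textit{plt blow-up} is a projective birational morphism $Y\to X$ whose
exceptional locus is a prime divisor $S$ over $P$, such that
$(Y,\Delta_Y+S)$ is plt and $-S$ is ample over $X$. Here and below the
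subscript $Y$ denotes the proper transform. Plt blow-ups exist \cite{Xu1},
and we name them by their exceptional divisors. Put
$v_S=\ord_S/A(S)$, $\Delta_S=\Diff_S(\Delta_Y)$ and
$$
\alpha(S)=\inf\{\lct(S,\Delta_S;\Xi)\mid
0\le\Xi\sim_{\QQ}-(K_S+\Delta_S)\}>0 .
$$

A quasi-monomial valuation $v$ is a \textit{Koll\'ar valuation} if
$\gr_v\OOO$ is finitely generated and the induced degeneration
$(X_v=\Spec\gr_v\OOO,\Delta_v)$ is klt. The normalized Koll\'ar valuations
of rank one are exactly the $v_S$.

\begin{theorem}[{\cite[Theorem 4.1 and \S 4]{XZ2}}, {\cite[\S 2]{LiX}}]
\label{kollar}
\begin{enumerate}
\item
Let $v$ be monomial on a log smooth model $(Y,E)$ of $(X,\Delta)$. Suppose
that $v$ is an lc place of an lc pair $(X,\Delta+\Theta)$, and that
$\Theta_Y\ge G$ for an effective ample $\QQ$-divisor $G$ containing no
stratum of $E$. Then $v$ is a Koll\'ar valuation. Every Koll\'ar valuation
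arises in this way.
\item
Let $v$ be a Koll\'ar valuation of rank $s$. Let $T$ be the
$s$-dimensional torus acting on $(X_v,\Delta_v)$, and let $\xi$ be the
Reeb vector given by the grading. Every rational vector $\xi'$ close to
$\xi$ defines a plt blow-up $S'$ of $X$ such that $(X_v,\Delta_v)$, graded
by $\xi'$, is an orbifold cone over $(S',\Delta_{S'})$. Non-proportional
vectors give different blow-ups.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Bi}}, {\cite[Theorem 1.8]{HLS}}]
\label{compl}
Let $I\subset[0,1]$ be a DCC set whose closure lies in $\QQ$. There is
$N=N(n,I)$ with the following property. Let $Y$ be $n$-dimensional and of
Fano type over $X$, and let $(Y,B)$ be a pair with coefficients in $I$.
Suppose that over a neighborhood of $P$ there is an lc pair $(Y,B')$ with
$B'\ge B$ and $K_Y+B'\sim_{\QQ}0$. Then $B'$ can be chosen so that
$N(K_Y+B')\sim0$ there.
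\end{theorem}

\begin{theorem}
\label{minimizer}
Let $\Gamma$ be a non-negative real combination of divisors such that
$(X,\Delta+\Gamma)$ is klt. Consider the normalized volume
$(A(v)-v(\Gamma))^n\vol(v)$ of \cite{Li}, defined on valuations with
$A(v)<\infty$.
\begin{enumerate}
\item
It has a unique normalized minimizer $v$ \textup{(}\cite{Bl}, \cite{XZ1};
for real coefficients \cite[Theorems 3.3, 3.4]{HLQ}\textup{)}.
\item
If $\Gamma$ is rational, then $v$ is a Koll\'ar valuation of
$(X,\Delta+\Gamma)$ \cite{Xu2}, \cite{XZ2}.
\item
There is $\kappa=\kappa(n)>0$ such that, for rational $\Gamma$ and every
divisor $D$,
$$
\lct(X,\Delta+\Gamma;D)\ge\kappa\,\frac{1-v(\Gamma)}{v(D)}
\qquad\text{\cite[Lemma 3.4]{Zh}}.
$$
\end{enumerate}
\end{theorem}

A map from a constructible set to an arbitrary set is called
\textit{constructible} if it takes finitely many values and has
constructible fibers. By Chevalley's theorem, if $F(b,q)$ is constructible
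in $(b,q)$, then the finite set $\{F(b,q)\}_b$ depends constructibly on $q$.
A constructible function $F\colon Z\to\QQ$ has an integral
$\int F\,d\chi=\sum_a a\,\chi(F^{-1}(a))$, where $\chi$ is the Euler
characteristic with compact supports. Integration over the fibers of a
projection preserves constructibility and satisfies Fubini's theorem
\cite{Vi}. If $F$ has finite support, its integral is the sum of its values.

\section{Definition and properties of the numbers $\alpha_k$}
\begin{definition}
\label{def-alpha}
For a divisor $D$, let $\CCC(D)$ be the set of normalized quasi-monomial
valuations $v$ for which there is a divisor $\Theta\ge D$ such that
$(X,\Delta+\Theta)$ is lc and $v(\Theta)=1$. For $v\in\CCC(0)$ put
$$
\alpha(v)=\sup\{c\in[0,1]\mid v\in\CCC(D)
\text{ for every divisor $D$ with } v(D)<c\}.
$$
Let $\alpha_k$ be the supremum of $\alpha(v)$ over all $v\in\CCC(0)$ of
rank at least $k$. If there are none, put $\alpha_k=0$.
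\end{definition}

The next lemma is a local version of the characterization of
$\alpha$-invariants in \cite[\S 4]{LXZ}. In particular, only Koll\'ar
valuations contribute to $\alpha_k$.

\begin{lemma}
\label{compare}
\begin{enumerate}
\item
For a plt blow-up $S$ one has $\alpha(v_S)=\min\{1,\alpha(S)\}$.
\item
If $\alpha(v)>0$, then $v$ is a Koll\'ar valuation.
\item
If $v$ has rank $s\ge2$ and $0<c<\alpha(v)$, then there are infinitely
many plt blow-ups $S'$ such that $\alpha(S')\ge c$ and a torus of
dimension $s-1$ acts faithfully on $(S',\Delta_{S'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y\to X$ be the blow-up and put
$L=-(K_Y+\Delta_Y+S)\sim_{\QQ}-A(S)S$. If $v_S(D)=c$, then
$D_Y\sim_{\QQ}cL$. For $c<\min\{1,\alpha(S)\}$ the pair
$(Y,\Delta_Y+S+D_Y)$ is plt near $S$, by inversion of adjunction. Adding a
general member of $|(1-c)L|_{\QQ}$ and pushing down, we get
$v_S\in\CCC(D)$.

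Conversely, let $0<c<\alpha(v_S)$ be rational and let
$0\le\Xi\sim_{\QQ}cL|_S$. By Serre vanishing, $\Xi=D_Y|_S$ for a divisor
$D$ with $v_S(D)=c$. Since $v_S\in\CCC(D)$, the pair $(Y,\Delta_Y+S+D_Y)$
is lc. Hence so is $(S,\Delta_S+\Xi)$.

(ii) Let $D=\frac1m\dv f$ with $v(D)<\alpha(v)$. Then
$(X,\Delta+(1+\varepsilon)D)$ is lc for small $\varepsilon>0$, so
$(X,\Delta+D)$ is klt. Take a log resolution of this pair on which $v$ is
monomial, a general very ample divisor $G$ on it, and a Cartier divisor
$H$ on $X$ containing the image of $G$. For small rational $\varepsilon>0$
we have $v\in\CCC(D+\varepsilon H)$. By Theorem~\ref{kollar}(i), $v$ is a
Koll\'ar valuation of $(X,\Delta+D)$. Thus $\gr_v\OOO$ is finitely
generated and
\begin{equation}
\label{eq-in}
\Big(X_v,\ \Delta_v+\tfrac1m\dv(\operatorname{in}_vf)\Big)
\text{ is klt whenever } v(f)<m\,\alpha(v).
\end{equation}
The case $f=1$ is (ii).

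(iii) Use the notation of Theorem~\ref{kollar}(ii), and scale $\xi'$ so
that $\wt_{\xi'}$ has log discrepancy $1$. Let $h\ne0$ be a
$\xi'$-homogeneous function on $X_v$ with $\wt_{\xi'}(h)\le mc$. A general
one-parameter subgroup of $T$ degenerates $h$ to one of its
$T$-homogeneous components, which has the form $\operatorname{in}_vf$.
The monoid of weights is finitely generated. So for $\xi'$ close to $\xi$,
independently of $h$ and $m$, we have $v(f)<m\,\alpha(v)$. By
\eqref{eq-in} and semicontinuity, $(X_v,\Delta_v+\frac1m\dv h)$ is klt.
Therefore $\alpha(S')\ge c$. The quotient of $T$ by the subgroup generated
by $\xi'$ acts faithfully on $(S',\Delta_{S'})$.
\end{proof}

For plt blow-ups without boundary, the following is the theorem of
\cite{CPS}. We give a proof in our setting.

\begin{lemma}
\label{cps}
If $v\ne w$ and $\alpha(v),\alpha(w)>0$, then $\alpha(v)+\alpha(w)<1$.
\end{lemma}

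\begin{proof}
Put $a=\alpha(v)$ and $b=\alpha(w)$. Let $m<M$ be the infimum and the
supremum of $w(f)/v(f)$ over $0\ne f\in\mm$. If $v(D)<a$ and $\Theta\ge D$
is as in Definition~\ref{def-alpha}, then
$1\ge w(\Theta)\ge w(D)+m(1-v(D))$. Hence $aM+(1-a)m\le1$, and by symmetry
$b/m+(1-b)/M\le1$. It follows that $0<m<1<M<\infty$. Multiplying the
second inequality by $mM$ and adding the first, we get
$(a+b-1)(M-m)\le(1-m)(1-M)<0$.
\end{proof}

\section{Bounded families of lc places}
In this section and the next we fix a rational number $\eta>0$ and put
$$
\LLL=\{v\in\CCC(0)\mid v(\mm)\ge\eta\}.
$$
The constructions of this section follow \cite{Xu2}.

\begin{lemma}
\label{bounded}
For every $m\in\NN$ there are $N\in\NN$ and a finite-dimensional subspace
$V\subset\CC[X]$ with the following property. If $mD$ is Cartier and
$v\in\LLL\cap\CCC(D)$, then for some $0\ne f\in V$ the pair
$(X,\Delta+D+\frac1N\dv f)$ is lc and has $v$ as an lc place.
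\end{lemma}

\begin{proof}
Take $\Theta\ge D$ as in Definition~\ref{def-alpha}. On a log resolution,
$v$ is monomial with weights $w_i>0$ along lc places $E_1,\dots,E_s$ of
$(X,\Delta+\Theta)$. By \cite[Corollary 1.4.3]{BCHM} there is a
$\QQ$-factorial model $Y$, of Fano type over $X$, which extracts exactly
the exceptional ones among the $E_i$. Let $B$ be obtained from
$\Delta_Y+D_Y$ by raising the coefficients of all the $E_i$ to $1$. Its
coefficients lie in a finite set depending only on $\Delta$ and $m$.

Apply Theorem~\ref{compl}, with $N$ divisible by $m$ and by the index of
$K_X+\Delta$, and push down. We get a divisor $\Theta^+=D+\frac1N\dv f$
such that $(X,\Delta+\Theta^+)$ is lc and all the $E_i$ are lc places. Since
$v(\Theta^+)\ge\sum w_i\ord_{E_i}(\Theta^+)=A(v)$, so is $v$.

Fix $M>N/\eta$. Choose $V$ surjecting onto $\OOO/\mm^M$ and containing
generators of $\mm^M$. The ideal $\mathfrak b=(f)+\mm^M$ is generated by
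$V\cap\mathfrak b$. We have $v(\mathfrak b)=v(f)$, because $v(f)\le N$.
By Bertini's theorem, $f$ can be replaced by a general element of
$V\cap\mathfrak b$.
\end{proof}

Apply the lemma with $D=0$. The set of $0\ne f\in V$ for which
$(X,\Delta+\frac1N\dv f)$ is lc is constructible. Stratify it and pass to
finite \'etale covers. We get finitely many smooth irreducible varieties
$B$ over which $\Delta$, $\dv f$ and $\mm$ have a fiberwise log resolution
whose strata have irreducible fibers \cite[2.8]{Xu2}. For every stratum
cut out by lc places $E_1,\dots,E_s$, consider the rational polytope
$$
\Pi=\Big\{w\in\RR^s_{\ge0}\ \Big|\ \sum w_iA(E_i)=1,\quad
\sum w_i\ord_{E_i}(\mm)\ge\eta\Big\}.
$$
For $b\in B$ and $w\in\Pi$, let $v_{b,w}$ be the monomial valuation with
weights $w$ along the fiber of the stratum over $b$. Its rank is
$\dim_{\QQ}\sum\QQ w_i$. We call $(B,\Pi)$ a \textit{chart}. There are
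finitely many charts, and the valuations $v_{b,w}$ make up $\LLL$.

\begin{definition}
Let $Q$ be a constructible set. A family of functions
$\varphi_q\colon\LLL\to\RR$, $q\in Q$, is \textit{tame} if for every chart
the function $w\mapsto\varphi_q(v_{b,w})$ is continuous and piecewise
linear on $\Pi$, and depends constructibly on $(b,q)\in B\times Q$.
A single function is tame if it is so as a family over a point.
\end{definition}

Thus a tame family gives only finitely many different functions on each
$\Pi$. In particular, a positive tame function has a positive lower bound.
Tameness is preserved by sums, by finite maxima and minima, and by adding
or multiplying by a constructible real function of the parameter. By
Chevalley's theorem it is also preserved by taking the maximum or minimum
over a constructible family of non-empty sets of parameters.

\begin{lemma}
\label{tame}
Let $W\subset\CC[X]$ be a finite-dimensional subspace and let $m\in\NN$.
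\begin{enumerate}
\item
On each chart, $\vol(v_{b,w})$ is continuous in $w$ and independent of $b$.
\item
The family $v\mapsto v(g)$, $g\in W\setminus0$, is tame.
\item
There is a tame family $u_g\ge0$, $g\in W\setminus0$, such that the zero
set of $u_g$ is $\LLL\cap\CCC(\frac1m\dv g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Continuity is \cite[Corollary D]{BFJ}. For rational $w$, the valuation
$v_{b,w}$ comes from a toroidal divisor. For small $\varepsilon>0$ this
divisor has log discrepancy less than $1$ with respect to the klt pair
$(X,\Delta+\frac{1-\varepsilon}{N}\dv f)$. The volume of such a divisor is
constant in a family with a fiberwise log resolution
\cite[Theorem 2.18]{Xu2}.

(ii) Let $Z\subset B\times(W\setminus0)$ be an irreducible subvariety, and
work over its generic point. Let $y_i$ be local equations of the $E_i$ at
the generic point of the stratum. There $g$ is a finite sum
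$\sum c_ey^e$ with unit coefficients. This expression spreads out over a
dense open subset of $Z$, on which $v_{b,w}(g)=\min_e\langle w,e\rangle$.
Conclude by Noetherian induction.

(iii) Take $N$ and $V$ from Lemma~\ref{bounded}. Let $u_g(v)$ be the minimum
of $1-v(g)/m-v(f)/N$ over all $0\ne f\in V$ such that
$(X,\Delta+\frac1m\dv g+\frac1N\dv f)$ is lc. This is a constructible
condition on $(g,f)$. If there is no such $f$, put $u_g=1$.
\end{proof}

\section{A fixed point theorem}
We first cover $\LLL$ by $n$ families of disjoint open sets, in the manner
of Ostrand's colored coverings \cite{Os}. The $k$-th family will be needed
only near valuations of rank at least $k$. By a \textit{measure} we mean a
probability measure with finite support.

\begin{lemma}
\label{cover}
For each $k=1,\dots,n$, let a sequence of tame families $(\omega_q)$ be
given. Suppose that at every $v\in\LLL$ of rank at least $k$, some function
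from the $k$-th sequence is positive. Then for each $k$ there are
\begin{itemize}
\item
a set $Q_k$, the disjoint union of finitely many parameter sets from the
$k$-th sequence,
\item
a tame function $g_k\ge0$, and
\item
a measure $\mu_k(v)$ on $Q_k$ for every $v$ with $g_k(v)>0$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item
$\max_kg_k>0$ on $\LLL$.
\item
$\omega_q(v)>0$ for all $q\in\Supp\mu_k(v)$.
\item
The numbers $\mu_k(v)(q)$ lie in a finite subset of $\QQ$. The functions
$v\mapsto g_k(v)\,\mu_k(v)(q)$, $q\in Q_k$, extended by zero, form a tame
family.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the data by induction on $k$, so that every element of
$$
K_k=\{v\in\LLL\mid g_1(v)=\dots=g_{k-1}(v)=0\}
$$
has rank at least $k$. This holds for $K_1=\LLL$, and for $k=n+1$ it
gives (i). Assume it for some $k\le n$. After splitting each $B$ into
constructible pieces, the set $\Pi'=\{w\in\Pi\mid v_{b,w}\in K_k\}$ does
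not depend on $b$. It is a finite union of compact polytopes.

\textit{Step 1: the set $Q_k$.}
Let $F_l$ be the maximum of $g_1,\dots,g_{k-1}$ and of all functions in the
first $l$ families of the $k$-th sequence. The $F_l$ are tame, increase
with $l$, and are eventually positive at each point. Since $\Pi$ is
compact, the constructible sets
$\{b\mid F_l(v_{b,w})>0\text{ for all }w\in\Pi\}$ exhaust $B$. Since $\CC$
is uncountable, one of them equals $B$. So $F_l>0$ on $\LLL$ for some $l$.
Let $Q_k$ be the disjoint union of the first $l$ parameter sets. Then
there is $\delta>0$ such that $\max_{q\in Q_k}\omega_q\ge\delta$ on $K_k$.

\textit{Step 2: families of disjoint balls.}
Define a pseudometric on $\LLL$ by
$$
\rho(v,v')=\max_{q\in Q_k}|\omega_q(v)-\omega_q(v')|.
$$
Fix a chart and $w\in\Pi'$, and put $C_w=\{v_{b,w}\mid b\in B\}\subset K_k$.
The family $\rho(\,\cdot\,,v_{b,w})$, $b\in B$, is tame. Hence the distance
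$\rho(\,\cdot\,,C_w)$ is tame, and $\rho$ takes finitely many values on
$C_w\times C_w$. Choose $\delta_w\in(0,\delta)$ such that the non-zero ones
exceed $2\delta_w$. For $w'$ near $w$ we have
$\rho(v_{b,w'},v_{b,w})<\delta_w/2$ for all $b$. By compactness, there are
finitely many such sets $C_j$, with numbers $\delta_j$, such that every
$v\in K_k$ satisfies $\rho(v,C_j)<\delta_j/2$ for some $j$.

\textit{Step 3: the function $g_k$.}
A rational linear subspace $U$ of dimension $k$ meets $\Pi'$ in a finite
set. Otherwise $U\cap\Pi'$ contains a segment. Its ends are not
proportional, so a rational linear hyperplane strictly separates them.
This gives a point of $\Pi'$ of rank less than $k$, contrary to the
inductive assumption.

Therefore each function $\rho(\,\cdot\,,C_j)$ takes only countably many
values on the valuations of rank $k$ in $K_k$. Choose
$r_j\in(\delta_j/2,\delta_j)$ so that the functions
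$h_j=r_j-\rho(\,\cdot\,,C_j)$ have pairwise different values at every such
valuation. Writing $a^+=\max\{a,0\}$, put
$$
g_{k,j}=\Big(h_j-\max_{i\ne j}h_i^+\Big)^+,\qquad g_k=\sum_jg_{k,j},
$$
where an empty maximum is $0$. These functions are tame, and at most one
$g_{k,j}$ is non-zero at any point. At a valuation of rank $k$ in $K_k$,
the largest $h_j$ is positive and exceeds the others, so $g_k>0$. Thus all
elements of $K_{k+1}$ have rank at least $k+1$.

\textit{Step 4: the measures.}
To a non-empty constructible set $Z\subset\CC^M$ we attach a non-empty
finite subset $Z^\flat$. The projection of $Z$ to the first coordinate is
finite or cofinite. In the first case keep all its points, and in the
second keep only the least positive integer in it. Repeat this with the
next coordinate in the fibers over the points kept, and so on. In a
constructible family, the finite sets and the complements of cofinite sets
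that occur have bounded size. So the sets $Z^\flat$ again form a
constructible family, and have bounded size.

Embed $Q_k$ in some $\CC^M$. For $v'\in C_j$, let $\nu(v')$ be the uniform
measure on $\{q\in Q_k\mid\omega_q(v')\ge\delta\}^\flat$. If $g_{k,j}(v)>0$,
choose $v'\in C_j$ with $\rho(v,v')<r_j$ and put $\mu_k(v)=\nu(v')$. Two
choices of $v'$ are at distance less than $2\delta_j$, hence at distance
$0$, so they give the same measure. Property (ii) holds because
$r_j<\delta$. Property (iii) follows from the formula
$$
g_k(v)\,\mu_k(v)(q)=\sum_j\ \max_{v'\in C_j}\Big(\nu(v')(q)\cdot
\min\big\{g_{k,j}(v),\,(r_j-\rho(v,v'))^+\big\}\Big).
$$
\end{proof}

Put $Q=Q_1\sqcup\dots\sqcup Q_n$. For a tuple $p=(p_0,\dots,p_d)$ of
distinct points of $Q$, we identify the measures on $\{p_0,\dots,p_d\}$
with the points of the standard simplex $\Sigma_d$.

\begin{proposition}
\label{fixed}
Let a valuation $v_t\in\LLL$ be assigned to every measure $t$ on $Q$.
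Suppose that
\begin{itemize}
\item[$(*)$]
for every $d$ and every tame family $(\varphi_q)$, the function
$t\mapsto\varphi_q(v_t)$ on $\Sigma_d$ defined by a tuple $p$ is continuous
and depends constructibly on $(p,q)$.
\end{itemize}
Then there is a measure $t$ with rational weights such that $\Supp t$ has
at most one point in each $Q_k$, and $\omega_q(v_t)>0$ for all
$q\in\Supp t$.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $\max_kg_k\ge\gamma$ on $\LLL$. Let $k(t)$ be the
least $k$ with $g_k(v_t)\ge\gamma$, and put $\mu(t)=\mu_{k(t)}(v_t)$.

By $(*)$, only finitely many functions $t\mapsto g_k(v_t)$ occur on
$\Sigma_0,\dots,\Sigma_n$. Subdivide these simplices barycentrically, the
same number of times, until each of these functions varies by less than
$\gamma$ on every small simplex. Let $t'$ be a vertex of a small simplex
$\tau$, and let $k=k(t')$. Then $g_k(v_t)>0$ on $\tau$. By $(*)$ and
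Lemma~\ref{cover}(iii), the function $\mu_k(v_t)(q)$ is continuous on
$\tau$ and takes finitely many values. So it is constant:
\begin{equation}
\label{eq-const}
\mu(t')=\mu_{k(t')}(v_t)\qquad\text{for all }t\in\tau .
\end{equation}
In particular, two vertices of $\tau$ with the same $k$ have the same $\mu$.

Let $\Lambda_0$ be the $\QQ$-vector space with basis $Q$, and put
$\Lambda_d=\bigwedge^{d+1}\Lambda_0$ for $d\ge-1$. With the usual boundary
$\partial$, this is the augmented chain complex of the simplex with vertex
set $Q$. Regard each $\mu(t)$ as an element of $\Lambda_0$, so that
$\partial\mu(t)=1$. Put $F_{-1}=\operatorname{id}$, and for $0\le d\le n$
put
$$
F_d(p_0\wedge\dots\wedge p_d)=\sum_{\tau}\mu(t_0)\wedge\dots\wedge\mu(t_d).
$$
Here $\tau=[t_0,\dots,t_d]$ runs over the positively oriented small
$d$-simplices of $\Sigma_d$. Subdivision is a chain map, so $F$ commutes
with $\partial$. Among $n+1$ vertices two have the same $k$, so $F_n=0$.

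For a linear map $K\colon\Lambda_d\to\Lambda_e$ and tuples $p\in Q^{d+1}$,
$q\in Q^{e+1}$, let $K(p,q)$ be the coefficient of
$q_0\wedge\dots\wedge q_e$ in $K(p_0\wedge\dots\wedge p_d)$. It is taken to
be $0$ if a tuple has a repetition. Call $K$ constructible if this function
is. The maps $F_d$ are constructible by $(*)$. So are $\partial$ and
$H=q_*\wedge(\,\cdot\,)$, where $q_*\in Q$ is a fixed point. For a
constructible endomorphism $K$ of $\Lambda_d$ put
$$
\tr K=\frac1{(d+1)!}\int_{Q^{d+1}}K(p,p)\,d\chi .
$$
Let $K\colon\Lambda_d\to\Lambda_e$ and $L\colon\Lambda_e\to\Lambda_{d'}$ be
constructible. Since $K(p,\cdot\,)$ has finite support,
$$
(LK)(p,p')=\frac1{(e+1)!}\int_{Q^{e+1}}K(p,q)L(q,p')\,d\chi(q).
$$
Hence $LK$ is constructible. If $d'=d$, Fubini's theorem gives
$\tr LK=\tr KL$.

Let $s_d$ be the trace of $F_dH\partial$ on $\Lambda_d$. Then $s_n=0$.
Also $s_0=1$, because $s_0$ equals the trace of
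$\partial F_0H=\operatorname{id}$ on $\Lambda_{-1}=\QQ$. From
$\partial H+H\partial=\operatorname{id}$ we get, for $0\le d<n$,
$$
\tr F_d=\tr(\partial F_{d+1}H)+s_d=s_{d+1}+s_d .
$$
Therefore $\sum_{d=0}^{n-1}(-1)^d\tr F_d=1$, and so $F_d(p,p)\ne0$ for some
$d$ and some tuple $p$.

For this $p$ there is a small simplex $\tau=[t_0,\dots,t_d]$ with
$\det\big(\mu(t_i)(p_j)\big)\ne0$. The numbers $k(t_i)$ are then distinct,
and after renumbering the $t_i$ we have
$p_i\in\Supp\mu(t_i)\subset Q_{k(t_i)}$. By \eqref{eq-const} and
Lemma~\ref{cover}(ii), every rational $t\in\tau$ has the required
properties.
\end{proof}

\section{On the existence of other plt blow-ups}
\begin{theorem}
\label{main}
Every $n$-dimensional klt singularity $P\in(X,\Delta)$ satisfies
$$
\alpha_1+\alpha_2+\dots+\alpha_n\ge1 .
$$
\end{theorem}

\begin{proof}
Suppose not. Choose $c_k>\alpha_k$ with $\theta=\sum c_k<1$. Let $\kappa$
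be as in Theorem~\ref{minimizer}, and choose rational numbers
$$
0<\varepsilon<\kappa(1-\theta),\qquad
0<\eta\le\kappa\varepsilon/(1+\varepsilon).
$$
Define $\LLL$ with this $\eta$.

\textit{Step 1: the covering.}
Exhaust $\CC[X]$ by finite-dimensional subspaces $W_l$, $l\in\NN$. Given
$k$, $m$ and $l$, consider the parameters $q=(k,m,l,g)$ with
$g\in W_l\setminus0$, and put
$$
D_q=\tfrac1m\dv g,\qquad \omega_q(v)=\min\{u_g(v),\ c_k-v(D_q)\}.
$$
By Lemma~\ref{tame} this is a tame family, and
\begin{equation}
\label{eq-omega}
\omega_q(v)>0\iff v\notin\CCC(D_q)\ \text{ and }\ v(D_q)<c_k .
\end{equation}
If $v\in\LLL$ has rank at least $k$, then $\alpha(v)<c_k<1$. So
$\omega_q(v)>0$ for some $q$ with first entry $k$. Thus Lemma~\ref{cover}
applies, and gives $Q=Q_1\sqcup\dots\sqcup Q_n$.

\textit{Step 2: the map.}
For a measure $t$ on $Q$ put
$$
D_t=\sum_q\frac{t(q)}{\max t}\,D_q,\qquad
\lambda_t=\max\Big\{1,\frac{1+\varepsilon}{\lct(X,\Delta;D_t)}\Big\},\qquad
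\Gamma_t=\frac{D_t}{\lambda_t}.
$$
Then $(X,\Delta+(1+\varepsilon)\Gamma_t)$ is lc, so $(X,\Delta+\Gamma_t)$
is klt. Let $v_t$ be the normalized minimizer of its normalized volume. We
claim that $v_t\in\LLL$ and that $(*)$ holds.

Let $t$ be rational. Then so is $\Gamma_t$, and $v_t\in\CCC(\Gamma_t)$ by
Theorems~\ref{minimizer}(ii) and \ref{kollar}(i). We have
$1-v_t(\Gamma_t)\ge\varepsilon/(1+\varepsilon)$, and the log canonical
threshold of any $0\ne f\in\mm$ is at most $1$. So
Theorem~\ref{minimizer}(iii) gives $v_t(\mm)\ge\eta$, that is,
$v_t\in\LLL$.

Now let $p\in Q^{d+1}$ be a tuple of distinct points. Computing on
fiberwise log resolutions, we see that $t\mapsto\lambda_t$ is a continuous
function on $\Sigma_d$ which depends constructibly on $p$. For a chart
$(B,\Pi)$ and $b\in B$, put
$$
G_{b,p}(t,w)=\big(1-v_{b,w}(\Gamma_t)\big)^n\vol(v_{b,w}).
$$
By Lemma~\ref{tame}, this is a continuous function on $\Sigma_d\times\Pi$
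which depends constructibly on $(b,p)$. Hence its minimum $m_p(t)$ over all
charts, all $b$ and all $w$ is attained and is continuous in $t$. For any
valuation $v$ with $A(v)<\infty$, the inequality
$(A(v)-v(\Gamma_t))^n\vol(v)\ge m_p(t)$ holds for rational $t$. By
continuity it holds for all $t$. So $m_p(t)$ is the global minimum, and
$v_t\in\LLL$ for all $t$.

Let $(\varphi_q)$ be a tame family, and write
$\varphi_{b,q}(w)=\varphi_q(v_{b,w})$. As the chart and $b$ vary, the pairs
of functions $(G_{b,p},\varphi_{b,q})$ form a finite set which depends
constructibly on $(p,q)$. This set determines $m_p$. By uniqueness of the
minimizer, the graph of $t\mapsto\varphi_q(v_t)$ is the union, over its
elements $(G,\varphi)$, of the compact sets
$$
\{(t,\varphi(w))\mid G(t,w)=m_p(t)\}.
$$
So the function depends constructibly on $(p,q)$. It is continuous because
its graph is compact. This proves $(*)$.

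\textit{Step 3: the contradiction.}
Take the rational measure $t$ given by Proposition~\ref{fixed}. Its support
has at most one point in each $Q_k$, so by \eqref{eq-omega}
$$
v_t(\Gamma_t)\le\sum_{q\in\Supp t}v_t(D_q)<c_1+\dots+c_n=\theta .
$$
Theorem~\ref{minimizer}(iii) gives
$\lct(X,\Delta+\Gamma_t;\Gamma_t)\ge\kappa(1-\theta)>\varepsilon$. Thus
$\lct(X,\Delta;\Gamma_t)>1+\varepsilon$, which forces $\lambda_t=1$. Let
$q$ be a point where $t$ takes its maximum. Then $\Gamma_t=D_t\ge D_q$, so
$v_t\in\CCC(\Gamma_t)\subset\CCC(D_q)$. Since $\omega_q(v_t)>0$, this
contradicts \eqref{eq-omega}.
\end{proof}

\begin{corollary}
\label{criterion}
Let $r$ be the largest rank of a Koll\'ar valuation of $P\in(X,\Delta)$,
and let $S$ be a plt blow-up.
\begin{enumerate}
\item
If $\alpha(S)\ge1$, then $S$ is the only plt blow-up.
\item
If $\alpha(S)<1$, then $2\le r\le n$, there are infinitely many plt
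blow-ups, and
$$
\min\Big\{\frac1r,\ \frac{1-\alpha(S)}{r-1}\Big\}\le
\sup_{S'\ne S}\alpha(S')\le1-\alpha(S).
$$
\item
In all cases, the supremum of $\alpha(S')$ over all plt blow-ups is at
least $1/r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas~\ref{compare}(i) and \ref{cps} give (i) and the upper bound in (ii).
By Lemma~\ref{compare}, $\alpha_1=\min\{1,\sup\alpha(S')\}$ and
$\alpha_k=0$ for $k>r$. So Theorem~\ref{main} gives $r\alpha_1\ge1$, which
is (iii).

Let $\alpha(S)<1$, and put $a=\sup_{S'\ne S}\alpha(S')$, with $a=0$ if there
is no such $S'$. Then $\alpha_1=\max\{\alpha(S),a\}<1$, so $\alpha_2>0$ by
Theorem~\ref{main}. Hence $r\ge2$. By Lemma~\ref{compare}(iii), there are
infinitely many plt blow-ups and $\alpha_k\le a$ for $k\ge2$. Therefore
$\max\{\alpha(S),a\}+(r-1)a\ge1$, which is the lower bound.
\end{proof}

Lemma~\ref{compare} also lets us state the inequality without valuations.

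\begin{corollary}
Let $a_k$ be the supremum of $\alpha(S)$ over the plt blow-ups for which a
$k$-dimensional torus acts faithfully on $(S,\Delta_S)$, with $a_k=0$ if
there are none. Then $a_0+a_1+\dots+a_{n-1}\ge1$.
\end{corollary}

\begin{remark}
A Koll\'ar valuation is an lc place of some lc pair $(X,\Delta+\Theta)$. So
$r-1$ is at most the largest dimension of the dual complex of such a pair,
that is, Shokurov's regularity of the singularity. The lower bounds in
Corollary~\ref{criterion} can therefore be taken to depend on the
regularity instead of the dimension. We do not know whether the supremum in
Corollary~\ref{criterion}(iii) is always attained by a plt blow-up.
\end{remark}

\begin{example}
Let $P$ be a smooth point with coordinates $x_i$, and let $\Delta=0$. A
normalized valuation has $\sum v(x_i)\le1$, and no multiple $c\dv x_i$ with
$c>1$ is lc. So $\alpha(v)\le1/n$ for all $v$. By Theorem~\ref{main},
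$\alpha_1=\dots=\alpha_n=1/n$.
\end{example}

\begin{example}
\label{ex-sharp}
Let $b_1\ge\dots\ge b_n\ge0$ be rational numbers with sum $1$. We construct
a pair with $\alpha_k=b_k$ for all $k$. Let $X=\CC^n$, $P=0$ and
$G_1=\dv x_1$. For $i\ge2$ let $G_i=\frac12(H_i+H_i')$, where $H_i$ and
$H_i'$ are defined by general linear forms in $x_1,\dots,x_i$. Put
$G=\sum G_i$.

The monomial valuation with weights $w$ has log discrepancy
$\sum_i(w_i-\min_{j\le i}w_j)$ with respect to $(X,G)$. Apply Bertini's
theorem on a toric log resolution of the ideals $(x_1,\dots,x_i)$. It shows
that $(X,G)$ is lc, and that its lc places are exactly the monomial
valuations with $w_1\ge\dots\ge w_n$. For $l\in\NN$ put
$$
\Delta=\sum(1-b_i/l)\,G_i .
$$
These lc places have $A(v)=\frac1l\sum b_iw_i>0$, so $(X,\Delta)$ is klt.

As $l$ varies, the coefficients of $\Delta$ stay in a DCC set with rational
closure. By the argument of Lemma~\ref{bounded}, there is an even $N$,
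independent of $l$, such that every $v\in\CCC(0)$ is an lc place of an lc
pair $(X,\Delta^+)$ with $\Delta^+\ge\Delta$ and $N\Delta^+$ integral. Take
$l>N$. Then $\Delta^+\ge G$. Since $G$ has multiplicity $n$ at $P$, we get
$\Delta^+=G$. So $v$ is monomial, with $w_1\ge\dots\ge w_n$ and
$\sum b_iw_i=l$. In particular $w_n\le l$.

Suppose that $v$ has rank at least $k$, and let $j$ be the least index with
$w_j=w_n$. The weights take at least $k$ values, so $j\ge k$. Let $v'$ be
obtained from $v$ by adding a small $\epsilon>0$ to $w_j$. Its weights are
still non-increasing, so $A(v')=1+\epsilon b_j/l$. Let $c>b_j/l$ be
rational. If $\Theta\ge c\dv x_j$ and $v(\Theta)=1$, then
$v'(\Theta)\ge1+\epsilon c>A(v')$. Hence $v\notin\CCC(c\dv x_j)$, and
$$
\alpha(v)\le b_jw_n/l\le b_j\le b_k .
$$
Thus $\alpha_k\le b_k$ for all $k$, and Theorem~\ref{main} forces equality.
\end{example}

\begin{example}
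\label{ex-gap}
Every rational number $a\in(0,1)$ equals $\alpha(S)$ for a plt blow-up of a
three-dimensional Gorenstein canonical singularity with $\Delta=0$.

Write $a=l/(l+2m)$ with integers $l,m\ge8$. Let $S=\mathbb F_2$, with
negative section $\sigma$ and a fiber $F$. Let $C$ and $E$ be general
members of $|\sigma+2F|$, and put
$$
\Delta_S=\tfrac12\sigma+\tfrac12C+\big(1-\tfrac1l\big)E+\big(1-\tfrac1m\big)F .
$$
Then $L=-K_S-\Delta_S\sim_{\QQ}\frac1lE+\frac1mF$ is ample. The cone
$X=\Spec\bigoplus_{k\ge0}H^0(S,\lfloor kL\rfloor)$ is klt and has a plt
blow-up with exceptional pair $(S,\Delta_S)$ \cite{Ko}. It is Gorenstein by
\cite{Wa}, hence canonical.

Since $L\sim_{\QQ}\frac1l\sigma+(\frac1m+\frac2l)F$, we have
$\alpha(S)\le a$. Conversely, let $0\le\Xi\sim_{\QQ}L$. The coefficient of
$E$ in $\Xi$ is at most $L\cdot F=\frac1l$, and that of any fiber is at
most $L\cdot E=\frac2l+\frac1m$. So $E$ and $F$ have coefficients at most
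$1$ in $\Delta_S+a\Xi$. We check that $(S,\Delta_S+a\Xi)$ is lc.
\begin{itemize}
\item
On $F$, the other components of $\Delta_S$ cut out three distinct points
with coefficients $\frac12$, $\frac12$ and $1-\frac1l$. The other components
of $\Xi$ have total degree $\frac1l$. By inversion of adjunction the pair
is lc along $F$.
\item
On $E\setminus F$, the other components of $\Delta_S$ cut out two points
with coefficient $\frac12$. The other components of $\Xi$ have total degree
at most $\frac2l+\frac1m\le\frac12$. So the pair is lc there as well.
\item
At any other point, intersecting with the fiber shows that $\Xi$ has
multiplicity at most $\frac3l+\frac1m\le\frac12$. So $\Delta_S+a\Xi$ has
multiplicity at most $1$.
\end{itemize}
Hence $\alpha(S)=a$. None of these singularities is weakly exceptional. By
Corollary~\ref{criterion}, for $a\ge1/3$ the number
$\sup_{S'\ne S}\alpha(S')$ lies between $(1-a)/2$ and $1-a$.
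\end{example}

\end{document}
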